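\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\ca}{\mathcal}
\newcommand{\one}{\mathbf 1}
\newcommand{\bu}{\mathbf u}
\newcommand{\quot}{\mathsf{Quot}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\init}{in}

\title[All Schur functors on Quot schemes]{A Borel--Weil theorem for all Schur functors on Quot schemes over $\bP^1$}
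\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the cohomology of all Schur functors of positive tautological bundles on Quot schemes over the projective line, in any rank and characteristic. The global sections are given by generators and determinantal relations and, for quotients of a trivial bundle, by a basis of tableaux. This removes the size bound from a theorem of Gautam, Lin and Sinha. For arbitrary tautological complexes we reduce the computation to explicit sheaves on powers of the line, and in large degree we find the exact range of their formula.
\end{abstract}
\maketitle

\section{Introduction}

Fix a vector bundle $V$ of rank $n$ and degree $-b$ on a smooth projective curve $C$. The points of $\quot_d=\quot_d(C,V,r)$ are the subsheaves $S\subset V$ whose quotient $Q$ has rank $r$ and degree $d$. Write $\ca S$ and $\ca Q$ for the universal sheaves on $\quot_d\times C$, and $\pi,p$ for the two projections. Vector bundles $K,M$ on $C$ give tautological complexes
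\[
K^{\{d\}}=R\pi_*(\ca S\otimes p^*K),\qquad M^{[d]}=R\pi_*(\ca Q\otimes p^*M).
\]

For $r=0$, the cohomology of exterior powers of tautological bundles is known through \cite{OS,MOS,Kr,MN}. For any $r<n$ and $C=\bP^1$, Gautam, Lin and Sinha \cite[Theorem 1.1]{GLS} proved, in characteristic zero and for large $d$, that
\begin{equation}\label{eq:GLS}
H^\bullet\bigl(\quot_d,\bS^\mu K^{\{d\}}\otimes\bS^\lambda M^{[d]}\bigr)=
\begin{cases}\bS^\lambda H^\bullet(V\otimes M)&\mu=\emptyset,\\0&\mu\ne\emptyset,\end{cases}
\end{equation}
provided $|\mu|+|\lambda|<(nd+rb+n)/(n-r)$. The first case always refers to the natural map. For a given $d$ this covers finitely many partitions, and the formula can fail for larger ones. The classical Borel--Weil theorem, which is the case $d=0$ with $V$ trivial, treats every partition. Our aim is a theorem of that kind for $\quot_d$.

\subsection{Cohomology for partitions of any size}
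From now on $C=\bP^1$. After a twist, $V=\bigoplus\cO(-b_i)$ with $0\le b_1\le\dots\le b_n$. The subsheaves $S$ have rank $s=n-r>0$ and degree $-e$, where $e=d+b$. \emph{We assume throughout that $\quot_d$ is nonempty of the expected dimension $nd+rb+rs$.} This follows from the hypotheses of \cite{GLS}. It holds for large $d$ \cite{PR}, and for all $d\ge0$ if $V$ is trivial, in which case $\quot_d$ is smooth and irreducible \cite{Str}. Put
\[
k_c=s(c+1)-e,\qquad \rho_c=h^0(V(c))-k_c=d+r(c+1)+h^1(V(c)).
\]
Then $k_c=\chi(S(c))$ is positive exactly when $c\ge a:=\lfloor e/s\rfloor$.

The multiplication $H^0(V(c))\otimes H^0(M(-c))\to H^0(V\otimes M)$ is a block Hankel matrix $\Gamma_c$ of linear forms. Let
\[
I(M)\subset\Sym H^0(V\otimes M)
\]
be the ideal generated by the minors of size $\rho_c+1$ of $\Gamma_c$, for all $c\ge a$. Call $M$ \emph{positive} if all its summands have degree at least $\max(e,b_n)-1$. For $d\ge0$ this bound is $d+b-1$. If $M$ is positive, then $M^{[d]}$ is a quotient bundle of $H^0(V\otimes M)\otimes\cO$ with kernel $M^{\{d\}}$. For $\lambda$ with at most $\ell$ rows, we regard $\bS^\lambda H$ as a subspace of $\Sym^{\lambda_1}H\otimes\dots\otimes\Sym^{\lambda_\ell}H\subset\Sym(H^{\oplus\ell})$.

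\begin{theorem}\label{thm:main}
Let $M,M_1,\dots,M_t$ be positive vector bundles on $\bP^1$.
\begin{itemize}
\item[(i)] There is a natural isomorphism of graded rings
\[
H^0(\quot_d,\Sym M^{[d]})\cong\Sym H^0(V\otimes M)/I(M).
\]
\item[(ii)] For arbitrary partitions $\lambda^j$, with $\ell_j$ rows, the bundle $\bigotimes_j\bS^{\lambda^j}M_j^{[d]}$ has no higher cohomology, and the natural map
\[
\bigotimes_j\bS^{\lambda^j}H^0(V\otimes M_j)\longrightarrow H^0\Bigl(\quot_d,\bigotimes_j\bS^{\lambda^j}M_j^{[d]}\Bigr)
\]
is surjective. Its kernel is the intersection of the source with $I(\bigoplus_jM_j^{\oplus\ell_j})$.
\end{itemize}
\end{theorem}

In characteristic zero and degrees at least $d+b$, the vanishing in (ii) is proved in \cite[\S5.4]{GLS}, where the global sections are left undetermined. For trivial $V$ our degree bound is optimal, and in positive genus the surjectivity fails (Examples \ref{ex:degree} and \ref{ex:genus}).

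For trivial $V$ we obtain a basis. If $\bu$ is a word in the positive integers, let $\bu_{c,q}$ be obtained by keeping the letters in the interval $(nq,n(q+c+1)]$ and subtracting $nq$ from each.

\begin{theorem}\label{thm:basis}
Let $V=\cO^{\oplus n}$ and $L=\cO(m)$ with $m\ge d-1$. For every $\lambda$, the space $H^0(\quot_d,\bS^\lambda L^{[d]})$ has a basis of standard monomials. It is indexed by the semistandard tableaux of shape $\lambda$, with entries at most $n(m+1)$, whose row reading word $\bu$ has the following property: for $0\le c\le m$, every strictly decreasing subword of
\[
\bu_{c,m-c}\cdots\bu_{c,1}\,\bu_{c,0}
\]
has length at most $d+r(c+1)$.
\end{theorem}

For $d=m=0$ the condition says that $\lambda$ has at most $r$ rows, as it should on the Grassmannian.

\subsection{Arbitrary tautological complexes}
Antisymmetrization and evaluation of sections give maps on $(\bP^1)^k$
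\begin{equation}\label{eq:slater}
\textstyle\bigwedge^{\rho_c+1}H^0(V(c))\otimes\cO(-c)^{\boxtimes(\rho_c+1)}\boxtimes V^{\boxtimes(k-\rho_c-1)}\longrightarrow V^{\boxtimes k},
\end{equation}
one for each $c\ge a$ and each choice of $\rho_c+1$ of the $k$ factors. For $J\subset\{1,\dots,k\}$, let $\ca I_J$ be the sum of the images of those maps whose chosen factors lie in $J$. Given $\mu$ and $\lambda$, put $k=|\mu|+|\lambda|$ and
\[
\ca C^i=\bigoplus_J V^{\boxtimes k}/\ca I_J,\qquad J\supset\{|\mu|+1,\dots,k\},\quad |J|=|\lambda|+i.
\]
The signed quotient maps make $\ca C^\bullet$ a complex, on which $\mathfrak S=\mathfrak S_{|\mu|}\times\mathfrak S_{|\lambda|}$ acts with Koszul signs. Write $\Sigma^\lambda$ for the Specht module.

\begin{theorem}\label{thm:sheaf}
Let $p:\quot_d\times(\bP^1)^k\to(\bP^1)^k$ be the projection. Then $Rp_*\ca Q^{\boxtimes k}=V^{\boxtimes k}/\ca I_{\{1,\dots,k\}}$ for every $k$. In characteristic zero, for all $K,M,\mu,\lambda$, the left side of \eqref{eq:GLS} equals
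\[
\Hom_{\mathfrak S}\Bigl(\Sigma^\mu\boxtimes\Sigma^\lambda,\ \mathbb H^\bullet\bigl((\bP^1)^k,\ca C^\bullet\otimes(K^{\boxtimes|\mu|}\boxtimes M^{\boxtimes|\lambda|})\bigr)\Bigr).
\]
\end{theorem}

\begin{cor}\label{cor:size}
Let $\kappa=\min_{c\ge a}\rho_c$. In characteristic zero, \eqref{eq:GLS} holds for all $K,M$ when $|\mu|+|\lambda|\le\kappa$. It fails for $\bigwedge^{\kappa+1}L^{[d]}$ when $L$ is a line bundle of large degree.
\end{cor}

This contains \cite[Theorem 1.1]{GLS}, because
\[
(nd+rb+n)/s=d+1+r(e+1)/s\le d+1+r(a+1)\le\kappa+1 .
\]
For given $K$ and $M$, the true range depends on the shapes of the partitions. Let $\langle\mu,K\rangle$ be the number of boxes of $\mu$ that lie in its first $h^0(K)$ rows or in its first $h^1(K)$ columns. Put $a'=e-b_1-\dots-b_{s-1}$.

\begin{theorem}\label{thm:range}
Assume characteristic zero and $e\ge sb_n$, which is automatic for trivial $V$. For any vector bundles $K,M$ and partitions $\mu,\lambda$, the following are equivalent.
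\begin{itemize}
\item[(i)] Formula \eqref{eq:GLS} holds for all pairs $\bar\mu\subset\mu$, $\bar\lambda\subset\lambda$.
\item[(ii)] $\langle\mu,K(-c)\rangle+\langle\lambda^\dagger,M(-c)\rangle\le d+r(c+1)$ for all $a\le c\le a'$.
\end{itemize}
\end{theorem}

\begin{rem}
Outside the scope of Theorems \ref{thm:main} and \ref{thm:range}, we do not evaluate the groups in Theorem \ref{thm:sheaf} in closed form. Already for trivial $V$, $r=0$ and $d=1$, they include all syzygies of the Segre varieties $\bP^1\times\bP^{n-1}\times\bP^{w-1}$.
\end{rem}

\subsection{Relation to splitting loci}
For trivial $V$ and balanced $M$ of large degree, $I(M)$ defines a splitting locus in $\operatorname{Ext}^1(V,M^\vee(-2))$. Splitting loci are normal and Cohen--Macaulay by Larson, Larson and Vogt \cite{LLV}, and Lin \cite{Li} used relative Quot schemes to show that the tame ones have rational singularities in characteristic zero. That case of Theorem \ref{thm:main}(i) can be extracted from these two papers. Gr\"obner degenerations for the closely related Kazhdan--Lusztig varieties are due to Knutson \cite{Kn} and Elek--Huang \cite{EH}, and for ordinary Hankel matrices to Conca \cite{Co}. We therefore regard Section \ref{sec:cyl} as a direct proof of a statement of known type, in the explicit form that we need.

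\subsection{Proof strategy}
We first take $V$ trivial and $M$ balanced. The variables of $\Sym H^0(V\otimes M)$ lie on a cylinder, and we show that $I(M)$ degenerates to the ideal of a shellable complex. Following Sturmfels and Sullivant \cite{SS}, we split faces into antichains and realize them on a join. The total space of $(M^{[d]})^\vee$ agrees with the zero locus of $I(M)$ outside a subset whose codimension grows with the rank of $M$, so a depth argument computes its cohomology. To pass to Schur functors we count with the RSK correspondence, an idea used for determinantal ideals in \cite{Stu,PSY}. Simplicial resolutions \cite{DP} then give general $M$ and $V$.

For Theorem \ref{thm:range} we start from Str{\o}mme's embedding, as \cite{MOS,GLS} do, and lower its twist one step at a time. Each step is a Grassmannian flip, across which we compare cohomology in the manner of \cite{Te,DS}.

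\medskip\noindent\textbf{The ground field.} The field $\Bbbk$ is algebraically closed. Its characteristic is arbitrary, except where Schur functors are applied to complexes. There it is zero, and we use the definition in \cite[\S5.1]{GLS}.

\section{Preliminaries}

\subsection{Schur functors}\label{sec:schur}
We let $\bS^\lambda E$ be the image of $\bigotimes_i\bigwedge^{\lambda^\dagger_i}E\to\bigotimes_i\Sym^{\lambda_i}E$. An ordered basis of $E$ identifies $\Sym(E^{\oplus\ell})$ with a polynomial ring in variables $z_{\alpha,j}$. Then $\bS^\lambda E$ has a basis of \emph{standard monomials} $z_T$, indexed by semistandard tableaux. Here $z_T$ is the product, over the columns $\alpha_1<\dots<\alpha_h$ of $T$, of the minors $\det(z_{\alpha_i,j})_{i,j\le h}$.

A module over a product of general linear groups is \emph{good} if it has a filtration by sums of products of Schur functors of the standard representations. We use the following facts; see \cite{ABW} and \cite[II.4.13, II.4.16, II.4.21, II.4.24]{Ja}.
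\begin{itemize}
\item[(S1)] $\Sym^k(E\otimes W)$ has a functorial filtration with factors $\bS^\lambda E\otimes\bS^\lambda W$, $|\lambda|=k$. Its $\GL(W)$-highest weight vectors of weight $\lambda$ form $\bS^\lambda E$.
\item[(S2)] Good modules are acyclic for the functor of highest weight vectors of a given weight. On a good module, this functor computes the multiplicity of the corresponding factor.
\item[(S3)] A tensor product of Schur functors of direct sums of copies of $E$ and $E'$ has a functorial filtration with factors $\bS^\lambda E\otimes\bS^\nu E'$.
\end{itemize}

\subsection{Words}\label{sec:words}
The row reading word of a tableau lists its rows from bottom to top. We recall from \cite[Chapters 2--4]{Fu} that each Knuth class contains the word of exactly one semistandard tableau. Knuth equivalence is compatible with concatenation and with restriction to an interval of letters, and it preserves the maximal length of a strictly decreasing subword. By RSK, for a tableau $T$ of shape $\lambda$ there are exactly $\dim\bS^\lambda\Bbbk^w$ sequences of $w$ weakly increasing words whose concatenation is equivalent to the word of $T$.

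\subsection{Resolutions}
\begin{lemma}\label{lem:res}
Let $X$ be a projective scheme.
\begin{itemize}
\item[(i)] Let $0\to E'\to E\to E''\to0$ be an exact sequence of tuples of vector bundles on $X$, and let $\mathsf P$ be a tensor product of Schur functors. There is a functorial exact sequence
\[
\cdots\to\mathsf P(E\oplus E'^{\oplus2})\to\mathsf P(E\oplus E')\to\mathsf P(E)\to\mathsf P(E'')\to0 .
\]
\item[(ii)] If a sheaf has a left resolution by sheaves with no cohomology in degrees $\ge q$, then it has none in those degrees. For $q=1$, the resolution stays exact on global sections.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), apply $\mathsf P$ to the simplicial bundle with terms $E\times_{E''}\dots\times_{E''}E$. A local section of $E\to E''$ contracts it, and any functor preserves the contraction. For (ii), shift dimensions beyond $\dim X$. This applies equally to every kernel in the resolution.
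\end{proof}

\section{Heights on a cylinder}\label{sec:cyl}

In this section and the next, $V=\cO^{\oplus n}$. Fix $m\ge d$, and let
\[
M=\cO(m)^{\oplus w_1}\oplus\cO(m-1)^{\oplus w_2},\quad w_1\ge1,\quad w=w_1+w_2,\quad u=wm+w_1 .
\]
Put $H=H^0(V\otimes M)$. Let $Z\subset\quot_d\times H^\vee$ be the total space of $(M^{[d]})^\vee$, and let $Y\subset H^\vee$ be its reduced image. Thus $Y$ is the closed irreducible cone of functionals that factor through $H^0(Q\otimes M)$ for some $Q$. At such a functional, $\Gamma_c$ factors through $H^0(Q(c))$, which has dimension $\rho_c$. Hence $I(M)$ is contained in the ideal $I_Y$ of $Y$.

\subsection{Admissible sets}
Let $t$ be a coordinate on $\bP^1$. Let $v_i$ and $f_j$ be the standard frames of $V$ and $M$, and let $m_j$ be the degree of the $j$-th summand of $M$. Label the point
\[
x=(np+i,\ wq+j)\in\bZ^2,\qquad 1\le i\le n,\quad 1\le j\le w,
\]
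by $t^{p+q}v_i\otimes f_j$. Two points have the same label exactly when they differ by a multiple of $\tau=(n,-w)$. Write $x\le y$, respectively $x<y$, if the inequality holds in both coordinates. Put $\theta=(n,u)$ and
\[
\Pi=\{x: k\tau<x\le\theta+k'\tau\text{ for some }k,k'\in\bZ\}.
\]
The point $x$ above lies in $\Pi$ exactly when $0\le p+q\le m_j$, and then
\begin{equation}\label{eq:strip}
p\tau<x\le\theta+p\tau .
\end{equation}
So $\Pi/\tau$ indexes a basis of $H$. The matrix $\Gamma_c$ is the array of labels on the rectangle $R_c=\{0<x\le\theta+c\tau\}$, which is nonempty exactly for $0\le c\le m$.

A \emph{chain} is a sequence $x^1<\dots<x^\ell$. A $\tau$-periodic set $F\subset\Pi$ is \emph{admissible} if, for $0\le c\le m$, every chain in $F\cap R_c$ has at most $\rho_c$ elements. This is no condition for $c<a$, since then $R_c$ has at most $\rho_c$ rows. The admissible sets form a simplicial complex $\Delta$ on $\Pi/\tau$. A monomial is \emph{admissible} if its support is. The other monomials span the Stanley--Reisner ideal $I_\Delta$.

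Give the variable at $(\alpha,\beta)$ the $\tau$-periodic weight $\omega(\alpha,\beta)=(w\alpha+n\beta)^2$, and let $\init(f)$ be the part of $f$ of largest weight. By the rearrangement inequality, the initial form of a minor of the array is its diagonal term. The variables along a chain are distinct, since $w\alpha+n\beta$ increases. Therefore
\begin{equation}\label{eq:incl}
I_\Delta\subset\init I(M)\subset\init I_Y .
\end{equation}

\begin{prop}\label{prop:groebner}
We have $I(M)=I_Y$ and $\init I(M)=I_\Delta$, and $Y$ is Cohen--Macaulay.
\end{prop}

The proof takes the rest of this section. For admissible $F$ and $x\in F$, define
\[
g(x)=\max\{rk+\ell:\ k\tau<x^1<\dots<x^\ell=x,\ x^1,\dots,x^\ell\in F\}.
\]
Then $g(x+\tau)=g(x)+r$, and $g$ increases strictly along chains. Define $\psi:\bZ\to\bZ$ by
\[
\psi(np+i)=d+rp+\min(i,r)\qquad(0\le i\le n).
\]
Its successive differences are $0$ or $1$.

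\begin{lemma}\label{lem:g}
If $x\in F$ and $x_1=np+i$ with $1\le i\le n$, then $rp+1\le g(x)\le\psi(x_1)$.
\end{lemma}
\begin{proof}
The lower bound follows from \eqref{eq:strip}. Take a chain attaining $g(x)=rk+\ell$, so that $k\le p$. By \eqref{eq:strip} it lies in $R_{p-k}+k\tau$, whence $rk+\ell\le d+rp+r$. Its points with first coordinate at most $np$ lie in $R_{p-k-1}+k\tau$, so there are at most $d+r(p-k)$ of them. At most $i$ points remain, whence $rk+\ell\le d+rp+i$.
\end{proof}

\subsection{The initial ideal}
A \emph{staircase} is a doubly infinite lattice path with steps $(1,0)$ and $(0,-1)$ that meets every row and column.

\begin{lemma}\label{lem:stair}
Let $P$ be a staircase, $\gamma:P\to\Bbbk^\times$ a function and $z$ a variable. There is a unique array of the form $(\phi_\alpha\eta_\beta)$ that equals $\gamma(x)z^{\omega(x)}$ at each $x\in P$. Its entry at any $x\notin P$ is a Laurent monomial of degree less than $\omega(x)$.
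\end{lemma}
\begin{proof}
Each step of $P$ enters one new row or column. So the choice $\phi_0=1$ determines all $\phi_\alpha,\eta_\beta$ as Laurent monomials. The function $D(\alpha,\beta)=\omega(\alpha,\beta)-\deg\phi_\alpha\eta_\beta$ vanishes on $P$. If $P$ steps from $(\alpha,\beta_\alpha)$ to $(\alpha+1,\beta_\alpha)$, then
\[
D(\alpha+1,\beta)-D(\alpha,\beta)=2nw(\beta-\beta_\alpha).
\]
For fixed $\beta$, it follows that $D$ decreases strictly until $(\alpha,\beta)$ reaches $P$ and increases strictly after it leaves $P$.
\end{proof}

\begin{lemma}\label{lem:limit}
If $f\in I_Y$, then $\init(f)$ contains no admissible monomial.
\end{lemma}
\begin{proof}
Fix an admissible $F$. We show that $\init(f)$ vanishes on the coordinate subspace $\Bbbk^{F/\tau}$ of $H^\vee$. Each level set $F_l=g^{-1}(l)$ contains no chain of length two.

\emph{Case $r>0$.} The set $F_1\cup\dots\cup F_r$ represents each element of $F/\tau$ once. For $1\le l\le r$ put $c_l=\lfloor(d+r-l)/r\rfloor\ge0$, so that $\sum c_l=d$. By Lemma \ref{lem:g}, the points of $F_l$ have $-c_l\le p\le0$. Since $0\le p+q\le m_j$, they lie in the box
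\[
B_l=[1-nc_l,\,n]\times[1,\,u+wc_l].
\]
Scalars $\phi_\alpha,\eta_\beta$ define a map $V\to\cO(c_l)$ by $v_i\mapsto\sum_{k=0}^{c_l}\phi_{i-nk}t^k$, and a functional on $H^0(M(c_l))$ by $t^qf_j\mapsto\eta_{wq+j}$. The composite functional $\xi_l\in H^\vee$ sends a basis vector to the sum of $\phi_\alpha\eta_\beta$ over the points of $B_l$ with that label. Any sum $\xi_1+\dots+\xi_r$ lies in $Y$, because $Y$ is closed and a general map $V\to\bigoplus\cO(c_l)$ is surjective, as $n>r$.

Choose staircases $P_l\supset F_l$ and functions $\gamma_l:P_l\to\Bbbk^\times$, and define $\xi_l$ by the arrays of Lemma \ref{lem:stair}. The coordinate of $\sum\xi_l$ at $x$ is
\[
z^{\omega(x)}\bigl(\bar\gamma(x)+O(z^{-1})\bigr),
\]
where $\bar\gamma(x)$ is the sum, over all $l$, of the values of $\gamma_l$ on $P_l\cap B_l\cap(x+\bZ\tau)$. The leading coefficient of $f(\sum\xi_l)=0$ gives $\init(f)(\bar\gamma)=0$. This is a polynomial identity in finitely many values of the $\gamma_l$, so it persists when zero values are allowed. Taking $\gamma_l$ supported on $F_l$ gives every point of $\Bbbk^{F/\tau}$.

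\emph{Case $r=0$.} By Lemma \ref{lem:g}, $F=F_1\sqcup\dots\sqcup F_d$, and each $F_l$ is periodic. Choose $P_l\supset F_l$ and $\gamma_l$ periodic. By uniqueness the corresponding array is periodic, so $\phi_{\alpha+n}=t_0\phi_\alpha$ and $\eta_{\beta+w}=t_0\eta_\beta$ for some $t_0$. The array thus defines the functional $t^pv_i\otimes f_j\mapsto t_0^p\phi_i\eta_j$, which factors through a quotient of $V$ of length one. A sum of $d$ such functionals lies in $Y$: this is clear when the $d$ points $t_0$ are distinct, and $Y$ is closed. We conclude as before.
\end{proof}

So equality holds throughout \eqref{eq:incl}. Comparing Hilbert functions gives $I(M)=I_Y$.

\subsection{Height functions}
Write $\one=(1,1)$. A \emph{height function} is a map $h:\bZ^2\to\bZ$ with $h(x+\tau)=h(x)+r$ and
\[
h(x+\epsilon)-h(x)\in\{0,1\}\quad\text{for }\epsilon=(1,0),\ (0,1),\ \one .
\]
Put $F(h)=\{x\in\Pi:h(x)>h(x-\one)\}$ and
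\[
\Omega=\Pi\cap(\Pi-\one)=\{x:k\tau<x<\theta+k'\tau\text{ for some }k,k'\}.
\]

\begin{lemma}\label{lem:height}
There is a height function $h_0$ with the following property. Let $\ca H$ be the set of height functions equal to $h_0$ outside $\Omega$. Then a periodic set is admissible if and only if it is contained in $F(h)$ for some $h\in\ca H$.
\end{lemma}
\begin{proof}
Put $\delta(x,y)=\max(0,y_1-x_1,y_2-x_2)$. For admissible $F$, let $h_F(x)$ be the maximum of $N-\delta(x,y)$ over the pairs $(y,N)$ of the following three types:
\[
(k\tau,\ rk),\qquad\bigl((nk+r,\,u-wk),\ d+r(k+1)\bigr),\qquad(y,\ g(y))\text{ with }y\in F,
\]
where $k\in\bZ$. These pairs form finitely many orbits under translation by $(\tau,r)$. The maximum exists because $0\le r<n$ and $w>0$, and $h_F$ is a height function. By Lemma \ref{lem:g} every pair has $N\le\psi(y_1)$, so $h_F(x)\le\psi(x_1)$. Set $h_0=h_\emptyset$.

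We check that $h_F(x)$ is independent of $F$ for $x\notin\Omega$. Suppose first that no $k$ satisfies $x<\theta+k\tau$. Write $x_1=nk+i$ with $0\le i<n$. Then $x_2\ge u-wk$, and the $k$-th pair of the second type gives $h_F(x)=\psi(x_1)$. Suppose next that no $k$ satisfies $k\tau<x$. If a chain attains $g(y)=rk+\ell$, then $y\ge k\tau+\ell\one$, so $\delta(x,y)\ge\delta(x,k\tau)+\ell$. Hence the pairs of the third type can be omitted at $x$. Thus $h_F\in\ca H$.

Now let $x\in F$, and let $(y,N)$ attain $h_F(x-\one)$. If $\delta(x-\one,y)>0$, then $\delta(x,y)$ is smaller by one, so $x\in F(h_F)$. Otherwise $y<x$. By \eqref{eq:strip} this is impossible for a pair of the second type. For the other two types it gives $h_F(x)\ge g(x)\ge N+1$. So $F\subset F(h_F)$.

Conversely, let $h\in\ca H$. A chain in $F(h)\cap R_c$ has at most $h(\theta+c\tau)-h(0)$ elements. Neither $0$ nor $\theta+c\tau$ lies in $\Omega$, while $h_0(0)\ge0$ and $h_0(\theta+c\tau)\le\psi(n(c+1))=\rho_c$. So $F(h)$ is admissible.
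\end{proof}

\begin{lemma}\label{lem:shell}
The complex $\Delta$ is pure and shellable.
\end{lemma}
\begin{proof}
The size of $F(h)/\tau$ is the sum of $h(x)-h(x-\one)$ over $\Pi/\tau$. The values of $h$ on $\Omega$ cancel in this sum, so $\Delta$ is pure.

The set $\ca H$ is finite. Order it by a linear extension of the pointwise order, and let $h'$ precede $h$. We must find $x\in F(h)\setminus F(h')$ and $h''$ preceding $h$ with $F(h)\setminus F(h'')=x+\bZ\tau$.

The maximum of $h-h'$ is positive, so it is attained on a subset $D$ of $\Omega$. Choose $x\in D$ with $wx_1+nx_2$ minimal. For $\epsilon=(1,0),(0,1),\one$ we have $x-\epsilon\notin D$, which forces
\[
h(x-\epsilon)=h(x)-1,\qquad h'(x-\epsilon)=h'(x).
\]
In particular $x\in F(h)\setminus F(h')$. Put $x^i=x+i\one$. As long as $h(x^i)=h(x)+i$, the point $x^i$ lies in $D$. So there is a largest $l\ge0$ with $h(x^l)=h(x)+l$. Let $h''$ be obtained from $h$ by subtracting $1$ at $x^0,\dots,x^l$ and at their translates by $\bZ\tau$.

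If $\{\epsilon,\epsilon'\}=\{(1,0),(0,1)\}$ and $0\le i\le l$, then
\[
h(x^i-\epsilon)\le h(x-\epsilon)+i=h(x^i)-1,\qquad h(x^i+\epsilon)\le h(x-\epsilon')+i+1=h(x^i).
\]
The values at $x^i\pm\epsilon$ are unchanged, because $\tau$ changes $x_1-x_2$ by $n+w\ge2$. So the horizontal and vertical differences of $h''$ are $0$ or $1$. Up to translation only two diagonal differences change: the one ending at $x$ goes from $1$ to $0$, and the one ending at $x^{l+1}$ goes from $0$ to $1$. Hence $h''\in\ca H$ is as required.
\end{proof}

The Stanley--Reisner ring of a pure shellable complex is Cohen--Macaulay \cite[Theorem 5.1.13]{BH}, and this property passes from an initial ideal to the homogeneous ideal itself. This completes the proof of Proposition \ref{prop:groebner}.

\section{Line bundles of two consecutive degrees}

\subsection{Symmetric powers}
\begin{prop}\label{prop:sym}
For $V$ and $M$ as in Section \ref{sec:cyl}, the sheaf $\Sym M^{[d]}$ has no higher cohomology, and its ring of sections is $\Sym H/I(M)$.
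\end{prop}
\begin{proof}
We may enlarge $w_1$, since the original statement is the part of degree zero in the added summands. A point of $Z$ includes $w_1$ functionals on the $\rho_m$-dimensional space $H^0(Q(m))$. Let $Z^\circ$ be the open set where they span its dual. Its complement has codimension at least $w_1-\rho_m+1$, and it is the preimage of an open set $Y^\circ\subset Y$ defined by the same rank condition.

On $Z^\circ$ the common kernel of these functionals in $H^0(V(m))$ is $H^0(S(m))$, which generates $S(m)$ because $m\ge d$. This holds in families, so $Z^\circ\to Y^\circ$ is a proper surjective monomorphism. Its target is reduced, so it is an isomorphism. It follows that $Y\setminus Y^\circ$ also has codimension at least $w_1-\rho_m+1$.

Both $Z$ and $Y$ are Cohen--Macaulay. The vanishing of local cohomology below the codimension gives
\[
H^i(Y,\cO)=H^i(Y^\circ,\cO)=H^i(Z^\circ,\cO)=H^i(Z,\cO)=H^i(\quot_d,\Sym M^{[d]})
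\]
for $i<w_1-\rho_m$. For large $w_1$ this covers every $i\le\dim\quot_d$. Finally, $Y$ is affine with ideal $I(M)$.
\end{proof}

\subsection{Standard monomials}
Order the basis of $H^0(V(m))$ by giving $t^pv_i$ the index $np+i$, and likewise for $V(m-1)$. Let $\bu$ and $\bu'$ be words in these two alphabets. Call $(\bu,\bu')$ \emph{admissible} if, for $0\le c\le m$, the word
\begin{equation}\label{eq:word}
\bu_{c,m-c}\ \bu'_{c,m-c-1}\bu_{c,m-c-1}\cdots\bu'_{c,0}\bu_{c,0}
\end{equation}
has no strictly decreasing subword of length $\rho_c+1$. By \S\ref{sec:words} this depends only on the two Knuth classes, so it is a property of a pair of tableaux.

\begin{prop}\label{prop:two}
The bundle $\ca E_{\lambda\nu}=\bS^\lambda\cO(m)^{[d]}\otimes\bS^\nu\cO(m-1)^{[d]}$ has no higher cohomology. The images of the $z_Tz_{T'}$, for admissible pairs $(T,T')$ of shape $(\lambda,\nu)$, form a basis of its sections.
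\end{prop}
\begin{proof}
Choose $w_1,w_2$ at least the numbers of rows of $\lambda,\nu$. The group $\GL_{w_1}\times\GL_{w_2}$ acts on $M$. Write $\nabla_{\lambda\nu}=\bS^\lambda\Bbbk^{w_1}\otimes\bS^\nu\Bbbk^{w_2}$, and let $N_{\lambda\nu}$ be the number of admissible pairs.

Given a monomial in $\Sym H$, let $\bu^j$ list in weakly increasing order the indices $np+i$ of its factors $t^pv_i\otimes f_j$. Put $\bu=\bu^{w_1}\cdots\bu^1$ and $\bu'=\bu^w\cdots\bu^{w_1+1}$. Then \eqref{eq:word} lists the row indices of these factors in $R_c$, column by column from the last to the first. Its strictly decreasing subwords correspond to chains. So the monomial is admissible exactly when $(\bu,\bu')$ is. By Propositions \ref{prop:groebner} and \ref{prop:sym} and RSK,
\begin{equation}\label{eq:count}
h^0(\Sym^kM^{[d]})=\sum_{|\lambda|+|\nu|=k}N_{\lambda\nu}\dim\nabla_{\lambda\nu}.
\end{equation}

The initial form of $z_Tz_{T'}$ is the monomial whose words are the reading words of $T$ and $T'$. For admissible pairs these monomials are distinct and admissible. By Lemma \ref{lem:limit}, the corresponding $N_{\lambda\nu}$ sections of $\ca E_{\lambda\nu}$ are linearly independent. Let $B_{\lambda\nu}$ be their span.

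The filtration (S1) induces a filtration of $H^0(\Sym^kM^{[d]})$ whose factors are submodules of $H^0(\ca E_{\lambda\nu})\otimes\nabla_{\lambda\nu}$. By functoriality they contain $B_{\lambda\nu}\otimes\nabla_{\lambda\nu}$, and by \eqref{eq:count} they are equal to it. So $H^0(\Sym^kM^{[d]})$ is good, with multiplicities $N_{\lambda\nu}$.

The augmented \v Cech complex of $\Sym^kM^{[d]}$ for a finite affine cover is now a bounded exact complex of good modules. By (S2) it stays exact on highest weight vectors of weight $(\lambda,\nu)$. By (S1) the result is the \v Cech complex of $\ca E_{\lambda\nu}$, augmented by a space of dimension $N_{\lambda\nu}$. Both claims follow.
\end{proof}

Taking one of the two partitions empty proves Theorem \ref{thm:basis}.

\section{Arbitrary vector bundles}

\subsection{Proof of Theorem \ref{thm:main}}
The description of the kernel in (ii) follows from (i), because $\bS^\lambda M^{[d]}$ is a subsheaf of $\Sym\bigl((M^{\oplus\ell})^{[d]}\bigr)$. It remains to prove (i), the vanishing and the surjectivity.

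\medskip\noindent\textbf{Step 1: trivial $V$.}
If all the $M_j$ are sums of copies of $\cO(d)$ and $\cO(d-1)$, the vanishing and surjectivity follow from Proposition \ref{prop:two} and (S3), since together they are stable under extensions. Any positive $M$ has a resolution
\[
0\to M'\to M''\to M\to0
\]
by such sums. It stays exact under $(-)^{[d]}$ and $H^0(V\otimes-)$. Lemma \ref{lem:res} now gives the vanishing and surjectivity for all positive $M_j$.

For $\mathsf P=\Sym$, the lemma presents $\Sym H^0(V\otimes M)$ and $H^0(\Sym M^{[d]})$ as compatible cokernels of maps from the spaces for $M''\oplus M'$ to those for $M''$. By the surjectivity for $M''\oplus M'$, the kernel for $M$ is the image of the kernel for $M''$. The latter is $I(M'')$ by Proposition \ref{prop:sym}, and its image lies in $I(M)$. Conversely, $I(M)$ lies in the kernel because $\cO(c)^{[d]}$ has rank $\rho_c$.

\medskip\noindent\textbf{Step 2: general $V$.}
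Embed $V$ in $V_0=\cO^{\oplus n}$ with cokernel $\cO_D$, where $D$ is a reduced divisor of degree $b$. Let $X=\quot_e(\bP^1,V_0,r)$, with tautological bundles $M^{[e]}$ and $M^{\{e\}}$. Then $\quot_d\subset X$ is the zero scheme of the map $\ca G=\bigoplus_{x\in D}\ca S_x\to\cO_X$ induced by $V_0\to\cO_D$. The rank $sb$ of $\ca G$ equals the codimension, so the Koszul complex $\Kos(\ca G)$ resolves $\cO_{\quot_d}$.

Let $N$ be a line bundle of very large degree, trivialized along $D$. Let $\xi$ be the functional $H^0(V_0\otimes N)\to H^0(\cO_D)\to\Bbbk$, where the last map adds the values. There is an exact sequence
\[
0\to N(-D)^{\{e\}}\to N^{\{e\}}\to\ca G\to0,
\]
and the composite $N^{\{e\}}\to\ca G\to\cO_X$ is the restriction of $\xi$.

Let $\ca E=\bigotimes\bS^{\lambda^j}M_j^{[e]}$. For positive $K$ we claim that
\begin{equation}\label{eq:wedge}
H^i\bigl(X,\textstyle\bigwedge^qK^{\{e\}}\otimes\ca E\bigr)=0\qquad\text{for }i\ge q\ge1 .
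\end{equation}
Indeed, $\bigwedge^qK^{\{e\}}$ has a right resolution by the bundles $\bigwedge^{q-i}H^0(V_0\otimes K)\otimes\Sym^iK^{[e]}$, for $0\le i\le q$. By Step 1, after tensoring with $\ca E$ these have no higher cohomology, and the last map is surjective on sections.

By Lemma \ref{lem:res}, the kernel of $\bigwedge^qN^{\{e\}}\to\bigwedge^q\ca G$ has a left resolution by bundles $\bigwedge^qK^{\{e\}}$ with $K$ positive, so it also satisfies \eqref{eq:wedge}. For $q=0$ it is zero. Thus the kernel of the surjection $\Kos(N^{\{e\}})\otimes\ca E\to\Kos(\ca G)\otimes\ca E$ has hypercohomology only in negative degrees, and
\[
H^i(\quot_d,\ca E)=\mathbb H^i\bigl(X,\Kos(N^{\{e\}})\otimes\ca E\bigr)\qquad\text{for }i\ge0 .
\]
Put $A=\Sym H^0(V_0\otimes N)$. The Koszul resolution $\bigwedge^\bullet N^{\{e\}}\otimes A$ of $\Sym N^{[e]}$ shows that $\Kos(N^{\{e\}})=\Sym N^{[e]}\otimes^L_A\Bbbk_\xi$. By Step 1, the hypercohomology above is therefore the cohomology of $H^0(X,\Sym N^{[e]}\otimes\ca E)\otimes^L_A\Bbbk_\xi$. Hence $\ca E$ has no higher cohomology on $\quot_d$, and
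\begin{equation}\label{eq:special}
H^0(\quot_d,\ca E)=H^0(X,\Sym N^{[e]}\otimes\ca E)\otimes_A\Bbbk_\xi .
\end{equation}
By Step 1 this is a quotient of $\bigotimes\bS^{\lambda^j}H^0(V_0\otimes M_j)$.

For positive $M$, write $H^0(V_0\otimes M)=H^0(V\otimes M)\oplus B$. Dividing by $M^{\{d\}}$ gives $M^{[e]}|_{\quot_d}=M^{[d]}\oplus(B\otimes\cO)$. The vanishing and surjectivity follow by passing to direct summands.

For (i), take $\ca E=\Sym M^{[e]}$ in \eqref{eq:special}. The relations are the minors of size $n(c+1)-k_c+1$ of the matrices for $(V_0,N\oplus M)$, with the $N$-block evaluated at $\xi$. That block vanishes on the rows $H^0(V(c))$. If $H^0(M(-c))\ne0$, it has rank exactly $n(c+1)-h^0(V(c))$, because the sections of $N(-c)$ separate the points of $D$. Row and column operations then turn these minors into those of size $\rho_c+1$ of $\Gamma_c$. If $H^0(M(-c))=0$, the minors vanish, since $h^0(V(c))\ge h^0(S(c))\ge k_c$. So the ideal of relations is $I(M)\otimes\Sym B$, which proves (i). \qed

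\subsection{Direct images}
\begin{proof}[Proof of Theorem \ref{thm:sheaf}]
For a line bundle $L$ of large degree, Serre vanishing and the K\"unneth formula give
\[
H^0\bigl(R^ip_*\ca Q^{\boxtimes k}\otimes L^{\boxtimes k}\bigr)=H^i\bigl(\quot_d,(L^{[d]})^{\otimes k}\bigr).
\]
By Theorem \ref{thm:main} this is zero for $i>0$. For $i=0$ it is the quotient of $H^0(V\otimes L)^{\otimes k}$ by the multilinear part of $I(L^{\oplus k})$. That part is spanned by minors whose columns come from distinct copies of $L$, multiplied by sections from the remaining copies. These span the images on sections of the maps \eqref{eq:slater} twisted by $L^{\boxtimes k}$. Finitely many of those maps already generate $\ca I_{\{1,\dots,k\}}$, so for large degree the span is $H^0(\ca I_{\{1,\dots,k\}}\otimes L^{\boxtimes k})$. This proves the first claim.

Now replace each factor $\ca S$ of $\ca S^{\boxtimes|\mu|}\boxtimes\ca Q^{\boxtimes|\lambda|}$ by $[p^*V\to\ca Q]$. All these sheaves are flat over $\quot_d$. By the first claim, the resulting complex has $p_*$-acyclic terms and its direct image is $\ca C^\bullet$. Twist by $K^{\boxtimes|\mu|}\boxtimes M^{\boxtimes|\lambda|}$, apply the K\"unneth formula, and take isotypic components.
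\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:size}]
For $k\le\kappa$ all $\ca I_J$ vanish. Then $\ca C^\bullet$ is $V^{\boxtimes k}$ if $\mu=\emptyset$, and is exact otherwise. For the second claim, choose $c\ge a$ with $\rho_c=\kappa$ and a nonzero section $f$ of $L(-c)$. The space $\bigwedge^{\kappa+1}\bigl(fH^0(V(c))\bigr)$ is nonzero because $k_c>0$. It is spanned by minors in $I(L^{\oplus(\kappa+1)})$, so it maps to zero.
\end{proof}

\section{The exact range}

We prove Theorem \ref{thm:range}. Here the characteristic is zero and $b_n\le a\le a'$, so $\rho_c=d+r(c+1)$ for $c\ge a$.

The complex $\bS^\lambda M^{[d]}$ has a filtration with factors $\bS^{\lambda/\nu}H^\bullet(V\otimes M)\otimes\bS^{\nu^\dagger}M^{\{d\}}[|\nu|]$. The factor $\nu=\emptyset$ gives the natural map in \eqref{eq:GLS}, and $H^\bullet(\cO_{\quot_d})=\Bbbk$ by Theorem \ref{thm:main}. Rename $(K,\mu)$ and $(M,\lambda^\dagger)$ as $(K_1,\mu^1)$ and $(K_2,\mu^2)$, and put
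\[
\ca F=\bigotimes_i\bS^{\mu^i}K_i^{\{d\}},\qquad\sigma(c)=\sum_i\langle\mu^i,K_i(-c)\rangle .
\]
By induction on the size, condition (i) says that the cohomology of $\ca F$ vanishes whenever $(\mu^1,\mu^2)$ is replaced by any pair of subdiagrams, not both empty. Condition (ii) says that $\sigma(c)\le\rho_c$ for $a\le c\le a'$.

\subsection{Lowering the twist}
Put $E=H^0(\cO(1))$. For $c\ge a$, let $W_c=H^0(V(c))$ and $G_c=\Gr(k_c,W_c)$, with tautological subbundle $\ca A_c$ of corank $\rho_c$.

For $c>a$, put $A=\ca A_{c-1}\otimes E$, and let $\phi:A\to W_c$ be multiplication. Let $\mathfrak Y_c$ be the smooth stack over $G_{c-1}$ of diagrams
\[
A\xrightarrow{\alpha}U\xrightarrow{\beta}W_c,\qquad\operatorname{rank}U=k_c,
\]
and let $\ca K_c$ be the Koszul complex of the section $\beta\alpha-\phi$. The maps $\cO(-1)\to E\otimes\cO$ and $\alpha$ define a complex
\[
\ca S_c=[\ca A_{c-1}\boxtimes\cO(-c-1)\to U\boxtimes\cO(-c)]
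\]
in degrees $-1,0$ on $\mathfrak Y_c\times\bP^1$. Define $\ca F_c$ like $\ca F$, with $\ca S_c$ in place of $\ca S$. Let $\mathfrak Y_c^+$ be the open set where $\beta$ is injective, and put
\[
T_c=R\Gamma(\mathfrak Y_c,\ca F_c\otimes\ca K_c),\qquad T_c^+=R\Gamma(\mathfrak Y_c^+,\ca F_c\otimes\ca K_c).
\]
The zero scheme $X_c\subset\mathfrak Y_c^+$ of the section parametrizes pairs $(U_0,U)\in G_{c-1}\times G_c$ with $E\cdot U_0\subset U$. For $c=a$ we set $X_a=G_a$, $U=\ca A_a$, $\ca S_a=U\boxtimes\cO(-a)$ and $T_a^+=R\Gamma(G_a,\ca F_a)$.

\begin{lemma}\label{lem:top}
We have $T^+_{a'}=R\Gamma(\quot_d,\ca F)$.
\end{lemma}
\begin{proof}
This is Str{\o}mme's construction \cite{Str} with twist $c=a'$. At a point of $X_c$, the complex $\ca S_c$ is a subcomplex of the resolution $W_{c-1}\otimes\cO(-c-1)\to W_c\otimes\cO(-c)$ of $V$. It therefore resolves a vector bundle $S$, with a map $S\to V$ that is injective on $H^0(S(c))=U$. The bundle $S$ has rank $s$ and degree $-e$. (If $a'=a$, note that $e=sa$.) A kernel of rank $i>0$ would have degree at most $-i(c+1)$, so that
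\[
e\ge i(c+1)+b_1+\dots+b_{s-i}>a'+b_1+\dots+b_{s-1}=e .
\]
Hence $S\subset V$. Conversely, the summands of any $S\subset V$ have degree at least $-a'$, so $H^1(S(c-1))=0$, and $S$ gives a point of $X_c$. These constructions are inverse in families. Thus $X_c=\quot_d$. For $c>a$, the expected dimension of the zero scheme is $k_{c-1}\rho_{c-1}+k_c\rho_c-2k_{c-1}\rho_c=nd+rb+rs$, so $\ca K_c$ resolves $\cO_{X_c}$.
\end{proof}

We use the following case of Bott's theorem \cite[Corollary 4.1.9]{We}. Let $\gamma$ be a non-increasing sequence of integers. If $0<\gamma_1\le\rho_c$, then $\bS^\gamma\ca A_c$ has no cohomology. If $\gamma_1\le0$, its only cohomology is $H^0=\bS^{-\gamma}W_c^\vee$. By Cauchy's formula, restriction from $[\Hom(U,W_c)/\GL(U)]$ to $G_c$ therefore preserves the cohomology of $\bS^\gamma U$ whenever $\gamma_1\le\rho_c$.

\begin{lemma}\label{lem:flip}
For $c>a$ we have $T_c\cong T^+_{c-1}$. If $\sigma(c)\le\rho_c$, then also $T_c\cong T_c^+$. If $\sigma(a)\le\rho_a$ and some $\mu^i$ is nonempty, then $T_a^+=0$.
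\end{lemma}
\begin{proof}
The complex $\ca F_c\otimes\ca K_c$ is a finite iterated extension of objects $\bS^\nu U\otimes\ca P$, where $\nu$ is a partition and $\ca P$ is pulled back from $G_{c-1}$. We claim that $\nu_1\le\sigma(c)$. Split off a line from $U$. The degree in this line is the total size of some subdiagrams $\bar\mu^i\subset\mu^i$ with $\bS^{\bar\mu^i}H^\bullet(K_i(-c))\ne0$. By the hook theorem \cite{BR}, this nonvanishing means that $\bar\mu^i$ lies in the union of the first $h^0(K_i(-c))$ rows and the first $h^1(K_i(-c))$ columns. The claim follows. The same bound holds for $c=a$, where $|\nu|=\sum|\mu^i|>0$, and Bott's theorem gives the last assertion.

The functions of $\alpha$ form $\Sym(A\otimes U^\vee)$, and tensoring with them does not raise the first entry of a highest weight. Bott's theorem gives $T_c\cong T_c^+$ when $\sigma(c)\le\rho_c$.

It remains to prove $T_c\cong T^+_{c-1}$. Note that $\operatorname{rank}A-k_c=k_{c-2}$.

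\emph{Case $c=a+1$.} Here $\operatorname{rank}A\le\operatorname{rank}U$. By Cauchy's formula, $\alpha$ identifies $\mathsf P(A)$ with the invariants of $\Sym(A\otimes U^\vee)\otimes\mathsf P(U)$, for every polynomial functor $\mathsf P$. So the direct image of $\bS^\nu U$ on $G_a$ is $\bS^\nu A\otimes\Sym(A\otimes W_c^\vee)$, where the second factor is the polynomial ring in the entries of $\beta\alpha$. The direct image of $\bS^\nu U\otimes\ca K_c$ is therefore $\bS^\nu A$. Now $\alpha$ maps the resolution $[\ca A_a\boxtimes\cO(-a-2)\to A\boxtimes\cO(-a-1)]$ of $\ca S_a$ to $\ca S_{a+1}$. The induced map $T_a^+\to T_{a+1}$ is an isomorphism on each factor of the filtration, hence an isomorphism.

\emph{Case $c\ge a+2$.} We use an elimination rule. Let $0\to E_1\to E_2\to E_3\to0$ be an exact sequence of bundles, $y$ a section of $E_2$, and $x$ the tautological section on the total space of $E_1$. Then the direct image of $\Kos(x-y)$ is quasi-isomorphic to the Koszul complex of the image of $y$ in $E_3$. The map comes from $E_3^\vee\subset E_2^\vee$, and the assertion is checked with a local splitting.

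The representation $\bS^\nu U\otimes\Sym(U\otimes W_c^\vee)$ is polynomial. By the Borel--Weil theorem, $T_c$ is unchanged by restriction to the locus where $\alpha$ is surjective. Let $\iota:U'\to A$ be the kernel of $\alpha$, of rank $k_{c-2}$. By the Euler sequence,
\[
\ca S_c\simeq[U'\boxtimes\cO(-c)\to\ca A_{c-1}\boxtimes\cO(-c+1)],
\]
and this complex depends only on $\iota$. Eliminating $\beta$ leaves the Koszul complex of $\phi\iota$ on $\Gr(k_{c-2},A)$. Now apply the rule backwards, using
\[
0\to W_{c-2}\to W_{c-1}\otimes E\to W_c\to0 .
\]
This introduces a map $\beta':U'\to W_{c-2}$, and the section becomes $\iota-\beta'\in\Hom(U',W_{c-1}\otimes E)$.

In the stack of all triples $(U',\iota,\beta')$ over $G_{c-1}$, the conditions ``$\iota$ is injective'' and ``$\beta'$ is injective'' agree on the zero locus of this section. The Koszul complex is exact off that locus, so we may replace the first condition by the second. Finally, the identification $E\cong E^\vee$ turns $\iota$ into a map $U'\otimes E\to\ca A_{c-1}$. The space, section and complex obtained are those defining $T^+_{c-1}$.
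\end{proof}

\subsection{Proof of Theorem \ref{thm:range}}
Condition (ii) passes to subdiagrams, so Lemmas \ref{lem:top} and \ref{lem:flip} show that it implies (i).

Suppose (ii) fails. Let $c\in[a,a']$ be maximal with $\sigma(c)>\rho:=\rho_c$. Shrink the $\mu^i$ until their total size is $\rho+1$ and every box is counted by $\sigma(c)$. Then $\Lambda=\bigotimes_i\bS^{\mu^i}H^\bullet(K_i(-c))$ is nonzero. The two lemmas give $R\Gamma(\quot_d,\ca F)=T_c^+$, so it suffices to show that $T_c^+\ne0$.

If $c>a$, then $b_1+\dots+b_{s-1}\le e-c\le(s-1)c$. So there is a subsheaf $S'=\bigoplus_{i<s}\cO(-c_i)\subset V$ with $b_i\le c_i\le c$ and $\sum c_i=e-c$. The spaces $U_0=H^0(S'(c-1))$ and $U_1=H^0(S'(c))$ have dimensions $k_{c-1}$ and $k_c-1$, and $E\cdot U_0\subset U_1$. If $c=a$, take any $U_1\subset W_a$ of dimension $k_a-1$. In both cases the subspaces $U\supset U_1$ form a projective space $\bP^\rho\subset X_c$, on which $\ca S_c$ maps to $(U/U_1)\boxtimes\cO(-c)$. This map and the inclusion $U\boxtimes\cO(-c)\to\ca S_c$ give
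\[
R\Gamma(G_c,\Sym^{\rho+1}\ca A_c)\otimes\Lambda\longrightarrow T_c^+\longrightarrow R\Gamma(\bP^\rho,\cO(-\rho-1))\otimes\Lambda .
\]
The composite is induced by $\ca A_c\to U/U_1=\cO_{\bP^\rho}(-1)$. Compare the exact sequence
\[
0\to\Sym^{\rho+1}\ca A_c\to\Sym^\rho\ca A_c\otimes W_c\to\dots\to\textstyle\bigwedge^{\rho+1}W_c\otimes\cO\to0
\]
with its analogue for $U/U_1\subset W_c/U_1$. The surjection
\[
\textstyle\bigwedge^{\rho+1}W_c\to\bigwedge^{\rho+1}(W_c/U_1)=H^\rho(\bP^\rho,\cO(-\rho-1))
\]
then factors through $H^\rho(G_c,\Sym^{\rho+1}\ca A_c)$. So the composite is nonzero, and $T_c^+\ne0$. \qed

\subsection{Examples}
\begin{example}
Let $V=\cO^{\oplus2}$, $r=1$, $d=2$, $L=\cO(4)$ and $\lambda=(1^6)$. Only $c=2$ imposes a condition in Theorem \ref{thm:basis}. It excludes the columns with entries $i+2q_i$, where $0\le q_1\le\dots\le q_6\le2$. There are $28$ of these among the $210$ columns, so $h^0(\bigwedge^6L^{[2]})=182$. This agrees with the computer calculation in \cite[\S5.4]{GLS}.
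\end{example}

\begin{example}\label{ex:degree}
Let $V$ be trivial and $L=\cO(m)$ with $-1\le m\le d-2$. At $S=\cO(-d)\oplus\cO^{\oplus(s-1)}$ we have $H^1(S\otimes L)\ne0$, so $H^0(V\otimes L)$ does not generate the bundle $L^{[d]}$. But $\det\cO(d)^{[d]}$ is ample, so $L^{[d]}\otimes(\det\cO(d)^{[d]})^k$ is globally generated for large $k$. The surjectivity in Theorem \ref{thm:main}(ii) therefore fails for this product of Schur functors.
\end{example}

\begin{example}\label{ex:genus}
Let $C$ have positive genus, with $V=\cO_C^{\oplus2}$, $r=1$ and $d\ge1$. Choose disjoint reduced divisors $D_1,D_2$ of degree $d$ that are not linearly equivalent, and put $V'=\cO(-D_1)\oplus\cO(-D_2)$. For $L$ of large degree, let $\xi$ be the sum of the $2d$ coordinates of $H^0(V\otimes L)\to H^0((V/V')\otimes L)$. Then $\xi$ kills $H^0(S\otimes L)$ exactly when $S\subset V'$, that is, when $S$ is one of the two summands. So the proper map from the total space of $(L^{[d]})^\vee$ to $H^0(V\otimes L)^\vee$ has a disconnected fibre. By Zariski's connectedness theorem, $\Sym^kH^0(V\otimes L)\to H^0(\Sym^kL^{[d]})$ is not surjective for some $k$.
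\end{example}

\end{document}
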